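\documentclass[amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{bm}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{\hat\Gamma}
\newcommand{\Lc}{\Lambda_c^+}
\newcommand{\Xp}{\Xi_c^+}
\newcommand{\Xz}{\Xi_c^0}
\newcommand{\bB}{{\bf B}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bS}{{\bf S}}
\newcommand{\n}{{\bm n}}
\newcommand{\Oe}{O(\epsilon^2)}

\begin{document}

\title{Topological Diagrams and Charmed Baryon Decays beyond the SU(3) Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the poor quality of recent SU(3)-symmetric fits to two-body decays of antitriplet charmed baryons, we include the complete first-order SU(3) breaking in the topological diagrammatic approach (TDA). Its five amplitudes become exactly 23, and exactly 92 relations among rates and Lee-Yang parameters survive. Beyond isospin, the second-order sum rules known so far all need a doubly Cabibbo-suppressed mode. We show that 20 relations need none, and give ten of them in closed form. One predicts $\B(\Xz\to\Sigma^0\eta')/\B(\Xz\to\Xi^-\pi^+)=(1.6\pm0.9)\%$. If the K\"orner-Pati-Woo theorem is abandoned, exactly three such relations remain, and one of them involves only modes that have been observed. In neither case can a surviving relation fix $\B(\Xz\to\Xi^-\pi^+)$ from $\Lc$ data.
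\end{abstract}

\maketitle

\noindent{\it 1. Introduction---}
Experiments on charmed baryons have begun to resolve the full spin structure of their two-body decays. BESIII measured the phase between the $S$ and $P$ waves in $\Lc\to\Xi^0K^+$ \cite{BES}, and LHCb obtained all three Lee-Yang parameters of $\Lc\to\Lambda\pi^+$ and $\Lambda K^+$ \cite{LHCb}. For the decay of an antitriplet baryon into an octet baryon and a pseudoscalar, with amplitude $i\bar u_f(A-B\gamma_5)u_i$, the two waves can be collected into a spinor $\psi\propto(A,\kappa B)^T$, where $\kappa=p_c/(E_f+m_f)$. We normalize it so that
\begin{equation}
\G=\psi^\dagger\psi,\qquad \n\equiv(\alpha,\beta,\gamma)=\psi^\dagger{\bm\sigma}\psi/\psi^\dagger\psi .
\end{equation}
Here $\G$ is the width divided by $\cos^4\theta_C$, $\cos^2\theta_C\sin^2\theta_C$ or $\sin^4\theta_C$ for Cabibbo-favored (CF), singly suppressed (SCS) or doubly suppressed (DCS) modes. Since $|\n|=1$, each mode has three observables.

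The TDA for these decays goes back to Kohara and to Chau, Cheng and Tseng \cite{TDA}. Zhong, Xu and Cheng \cite{ZXC} used the K\"orner-Pati-Woo (KPW) theorem \cite{KPW} to reduce it to five amplitudes and fitted them with their strong phases. They predicted the unmeasured modes and obtained $\B(\Xz\to\Xi^-\pi^+)=(2.83\pm0.10)\%$; see also Refs.~\cite{Geng,CXZ}. These predictions neglect SU(3) breaking in the amplitudes, whose expected size is $\epsilon\sim0.2$--$0.3$. With newer data, Yang, He and Liu \cite{YHL} found $\chi^2/{\rm d.o.f.}=4.75$ in the symmetric limit. They counted $15+22$ first-order terms, too many to fit, and kept two. Other treatments of the breaking can be found in Refs.~\cite{Savage,lines}. The KPW theorem is also in question: Wang, Lai and Yu \cite{WLY} find that, combined with exact SU(3), it conflicts with data at $6.3\sigma$.

One way to avoid fitting the breaking is to find relations from which it cancels \cite{GR}. We call a relation among observables {\it protected} if its error is $\Oe$. Gavrilova, Grossman, Papiri and Schacht \cite{GGPS} proved that every system of hadronic charm decays related by U-spin obeys
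\begin{equation}
\sum_{\rm CF}\G+\sum_{\rm DCS}\G=\sum_{\rm SCS}\G+\Oe .
\label{master}
\end{equation}
Wen and Wang \cite{WW} gave U-spin rules of this type for charmed baryon rates and Lee-Yang parameters. All of them contain a DCS mode, and Ref.~\cite{WW} notes that present data can neither test its rules nor turn them into predictions.

In this work we count all the protected relations of the TDA, nonlinear ones included, and show that many need no DCS mode. We then find all such DCS-free relations without the KPW theorem. The analysis is algebraic, and no new fit is performed.

\vskip 0.2cm
\noindent{\it 2. Formalism---}
We take isospin to be exact, neglect $V_{cb}^*V_{ub}$, and expand $\psi$ to first order in $\bS={\rm diag}(0,0,1)$. Mass differences in the phase space and $\eta$--$\eta'$ mixing are first-order effects and belong to this expansion. Thus $\eta$ and $\eta'$ denote the physical mesons, assigned to the octet and the singlet. There are 58 modes, of which 42 are CF or SCS.

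Let $a_i$ be the SU(3)-symmetric value of $\psi_i$ for mode $i$. We count relations by their linearly independent gradients at a generic symmetric point. A variation $\delta\psi_i$ is unobservable at first order exactly when $\delta\psi_i=i\phi_ia_i$ with real $\phi_i$. The gradients of functions of the observables are therefore the forms ${\rm Re}\sum_ix_i^\dagger\delta\psi_i$ whose spinors $x_i$ obey the first of the conditions
\begin{equation}
{\rm Im}(x_i^\dagger a_i)=0\ \ \hbox{for each }i,\qquad
\sum_ix_i^\dagger\delta\psi_i=0\ \ \hbox{for all allowed }\delta\psi .
\label{crit}
\end{equation}
The second condition expresses protection.

To find the allowed $\delta\psi$, define the flavor vectors $u=(1,0,0)$, $v=(0,\cos\theta_C,\sin\theta_C)$ and $w=u\times v$. The ${\bf 15}$ and $\bar{\bf 6}$ parts of the Hamiltonian are $H_\pm=(w_iu_k\pm u_iw_k)v_l$. The baryons $\Xz$, $\Xp$, $\Lc$ correspond to the three unit vectors $t$, in this order. The octets are the usual traceless matrices $\bB$ and $\bM$, with $\bB_{12}=\Sigma^+$, $\bB_{13}=p$, $\bB_{33}=-2\Lambda/\sqrt6$, and so on.

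Beyond the symmetric limit, we take the KPW theorem to mean that $H_+$ acts only through the emission diagrams $T$ and $C$ and through quark loops. The sextet is unrestricted. The most general amplitude through first order is then
\begin{align}
{\cal A}={}&\varepsilon_{jnk}t_jv_n\big(b_\bullet\bB_{kx}\bM_{xl}+c_\bullet\bM_{kx}\bB_{xl}+h_\bullet\bB_{kl}\,\eta'\big)v_l
+d_\bullet\,\varepsilon_{jkm}t_j\bB_{kn}v_n\bM_{ml}v_l\nonumber\\
&+\big(e_\bullet\,w_i\bB_{ij}t_j+e_\Lambda\bB_{33}\,w\cdot t\big)\bM_{1l}v_l ,
\label{amp}
\end{align}
where the coefficients carry mass insertions on the flavor lines, as in Ref.~\cite{lines}:
\begin{align}
b_\bullet&=b+b_j\delta_{j3}+b_n\delta_{n3}+b_l\delta_{l3}+b_x\delta_{x3},&
c_\bullet&=c+c_j\delta_{j3}+c_n\delta_{n3}+c_l\delta_{l3}+c_x\delta_{x3},\nonumber\\
d_\bullet&=d+d_j\delta_{j3}+d_k\delta_{k3}+d_n\delta_{n3}+d_l\delta_{l3},&
h_\bullet&=h+h_j\delta_{j3}+h_n\delta_{n3}+h_l\delta_{l3},\nonumber\\
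e_\bullet&=e+e_j\delta_{j3}+e_l\delta_{l3}.&&
\end{align}
Subscripts on the parameters are names, not indices. Each of the 23 parameters is a spinor, and the 18 with a subscript are $O(\epsilon)$. Tables~\ref{t1} and \ref{t2} list the resulting amplitudes. In terms of the amplitudes of Ref.~\cite{ZXC},
\begin{equation}
b=-2\tilde C,\quad c=-\tilde E_1,\quad d=-2\tilde C-\tilde C',\quad e=2(\tilde T+\tilde C),\quad
\sqrt3\,h=\tilde C'-\tilde E_1+3\tilde E_h .
\end{equation}
The symmetric limit agrees with Table~I there up to signs of modes, except that the sign of $C'$ in its $p\eta_8$ entry must be reversed for $E_{1S}$ to drop out. We shall also write $y=b-d$ and $z=d+e$.

\begin{table}[t]
\caption{Amplitudes of the $\Lc$ modes and of all $\eta'$ modes. A final state stands for its spinor $\psi$. Here $\bar b=b+b_j$, and likewise for $\bar c,\bar d,\bar e,\bar h$.}
\label{t1}
\begin{tabular}{llll}
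\hline
CF&$L_1$&$\sqrt2\,\Sigma^+\pi^0=-\sqrt2\,\Sigma^0\pi^+$&$\bar b-\bar c-\bar d$\\
&$L_2$&$\sqrt6\,\Lambda\pi^+$&$-\bar b-\bar c-\bar d-2(\bar e+e_\Lambda)$\\
&$L_3$&$\sqrt6\,\Sigma^+\eta$&$-\bar b-\bar c+\bar d$\\
&$L_4$&$p\bar K^0$&$-\bar b-b_x$\\
&$L_5$&$\Xi^0K^+$&$-\bar c-c_x$\\
SCS&$L_6$&$\Sigma^+K^0=\sqrt2\,\Sigma^0K^+$&$-\bar b-b_l+\bar d+d_l$\\
&$L_7$&$\sqrt6\,\Lambda K^+$&$-\bar b-b_l-\bar d-d_l+2(\bar c+c_l+c_x)-2(\bar e+e_l+e_\Lambda)$\\
&$L_8$&$\sqrt2\,p\pi^0$&$-\bar c-c_l-\bar d-d_n$\\
&$L_9$&$n\pi^+$&$-\bar c-c_l-\bar d-d_n-\bar e$\\
&$L_{10}$&$\sqrt6\,p\eta$&$-\bar c-c_l+\bar d+d_n+2(\bar b+b_l+b_x)$\\
DCS&$L_{11}$&$pK^0$&$\bar d+d_n+d_l$\\
&$L_{12}$&$nK^+$&$-\bar d-d_n-d_l-\bar e-e_l$\\
\hline
CF&$X_1$&$\Lc\to\Sigma^+\eta'$&$-\bar h$\\
SCS&$X_2$&$\Lc\to p\eta'$&$-\bar h-h_l$\\
CF&$X_3$&$\Xz\to\Xi^0\eta'$&$h$\\
SCS&$X_4$&$(\Xp\to\Sigma^+\eta')=\sqrt2\,(\Xz\to\Sigma^0\eta')$&$h+h_n$\\
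SCS&$X_5$&$\sqrt6\,(\Xz\to\Lambda\eta')$&$-3h-h_n-2h_l$\\
DCS&$X_6$&$(\Xp\to p\eta')=-(\Xz\to n\eta')$&$h+h_n+h_l$\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Amplitudes of $\Xi_c$ decays with an octet meson. The total charge identifies the parent. Here $\check b=b+b_n$, $\check c=c+c_n$ and $\check d=d+d_k$.}
\label{t2}
\begin{tabular}{llll}
\hline
CF&$Y_1$&$\Xi^-\pi^+$&$b+e$\\
&$Y_2$&$\Xi^0\pi^+$&$\check d+e$\\
&$Y_3$&$\sqrt2\,\Xi^0\pi^0$&$\check d-b$\\
&$Y_4$&$\Sigma^+K^-$&$c$\\
&$Y_5$&$\Sigma^+\bar K^0$&$-d$\\
&$Y_6$&$\sqrt2\,\Sigma^0\bar K^0$&$-c-d$\\
&$Y_7$&$\sqrt6\,\Lambda\bar K^0$&$c+d-2b-2b_x$\\
&$Y_8$&$\sqrt6\,\Xi^0\eta$&$b-\check d-2c-2c_x$\\
\hline
SCS&$Y_9$&$\Sigma^-\pi^+$&$-\check b-e$\\
&$Y_{10}$&$\Sigma^+\pi^-$&$-\check c$\\
&$Y_{11}$&$\sqrt2\,\Sigma^0\pi^+$&$\check b-\check c+e$\\
&$Y_{12}$&$\sqrt2\,\Sigma^+\pi^0$&$\check c-\check b$\\
&$Y_{13}$&$2\,\Sigma^0\pi^0$&$-\check b-\check c$\\
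&$Y_{14}$&$\Xi^-K^+$&$b+b_l+e+e_l$\\
&$Y_{15}$&$\Xi^0K^+$&$\check c+c_x+\check d+d_l+e+e_l$\\
&$Y_{16}$&$\Xi^0K^0$&$b+b_l-\check c-c_x-\check d-d_l$\\
&$Y_{17}$&$pK^-$&$c+c_l$\\
&$Y_{18}$&$p\bar K^0$&$\check b+b_x-d-d_n$\\
&$Y_{19}$&$n\bar K^0$&$c+c_l-\check b-b_x+d+d_n$\\
&$Y_{20}$&$\sqrt6\,\Lambda\pi^+$&$\check b+\check c-2\check d-2d_n-e+2e_\Lambda$\\
&$Y_{21}$&$\sqrt{12}\,\Lambda\pi^0$&$\check b+\check c-2\check d-2d_n$\\
&$Y_{22}$&$\sqrt6\,\Sigma^+\eta=\sqrt{12}\,\Sigma^0\eta$&$\check b+\check c+2d+2d_l$\\
&$Y_{23}$&$6\,\Lambda\eta$&$4(b+b_l+b_x+c+c_l+c_x)-\check b-\check c+2(d_k+d_n-d_l)$\\
\hline
DCS&$Z_1$&$\sqrt2\,\Sigma^0K^+=-\Sigma^-K^+$&$\check b+b_l+e+e_l$\\
&$Z_2$&$\Sigma^+K^0=\sqrt2\,\Sigma^0K^0$&$\check b+b_l$\\
&$Z_3$&$n\pi^+=\sqrt2\,p\pi^0=-p\pi^-=\sqrt2\,n\pi^0$&$\check c+c_l$\\
&$Z_4$&$\sqrt6\,\Lambda K^+$&$Z_5-e-e_l+2e_\Lambda$\\
&$Z_5$&$-\sqrt6\,\Lambda K^0$&$\check b+b_l-2(\check c+c_l+c_x+\check d+d_n+d_l)$\\
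&$Z_6$&$\sqrt6\,p\eta=-\sqrt6\,n\eta$&$\check c+c_l-2(\check b+b_l+b_x)+2(d+d_n+d_l)$\\
\hline
\end{tabular}
\end{table}

We first check that the 23 terms are independent, even on the CF and SCS modes alone. The entries
\[
Y_4,Y_5,Y_{10},Y_{12},Y_9,Y_1,Y_3,Y_7,Y_8,Y_{17},Y_{18},Y_{22},Y_{16},Y_{14},Y_{20},L_4,L_5,L_1,L_9,X_3,X_4,X_5,X_1
\]
determine, one after another,
\[
c,\,d,\,\check c,\,\check b,\,e,\,b,\,\check d,\,b_x,\,c_x,\,c_l,\,d_n,\,d_l,\,b_l,\,e_l,\,e_\Lambda,\,\bar b,\,\bar c,\,\bar d,\,\bar e,\,h,\,h_n,\,h_l,\,\bar h .
\]

Next we check that nothing is missing. Between $\bar{\bf 3}\otimes\bar{\bf 6}={\bf 8}\oplus\overline{\bf 10}$ and ${\bf 8}\otimes{\bf 8}$ there are $2+1$ singlet couplings and $8+4$ octet couplings. For the $\eta'$ there are one and three. The 19 sextet terms of types $b,c,d,h$ therefore span all sextet amplitudes. A quark loop of $H_+$ needs an insertion and gives the vector $(w\cdot\bS v)u$, as does the loop of $H_-$, so it adds nothing.

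An emission amplitude of $H_+$ has the form $(w\cdot f)(u\cdot{\bf G}v)+(u\cdot f)(w\cdot{\bf G}v)$. Here $f$ is one of $\bB t$, $\bS\bB t$, $\bB\bS t$, $\bB_{33}t$, and ${\bf G}$ is one of $\bM$, $\bS\bM$, $\bM\bS$, $\bM_{33}{\bf 1}$, $\eta'{\bf 1}$, $\eta'\bS$, with at most one insertion in total. The difference of the two terms is a sextet amplitude, so their sum can be new only if neither vanishes. Since $\bS u=0$ and $u\cdot v=0$, this leaves the four terms $e,e_j,e_l,e_\Lambda$. This proves Eq.~(\ref{amp}).

Some first-order terms merely multiply each $a_i$ by a real number. We shall use six such {\it multipliers}, which are allowed with or without the KPW theorem. One is a constant. A second, from $t\to\bS t$, equals 1 for $\Lc$ and 0 for $\Xi_c$. The other four come from replacing $\bB$ or $\bM$ by the traceless part of its left or right product with $\bS$. They take the values $(1,0,\frac23,0)$ or $(0,0,\frac23,1)$, either on $(N,\Sigma,\Lambda,\Xi)$ or on $(K,\pi,\eta,\bar K)$.

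The modes fall into seven U-spin families. The pair $(\Lc,\Xp)$ decays to a neutral baryon with $\pi^+$ or $K^+$ ($F_1$), or to $p$ or $\Sigma^+$ with a neutral octet meson ($F_2$). The $\Xz$ decays to an octet meson and a neutral ($F_3$), negative ($F_4$) or positive ($F_5$) baryon. The $\eta'$ modes form two more families. In each of $F_1$, $F_2$, $F_3$ the ten CF and SCS entries obey one identity:
\begin{subequations}
\label{ten}
\begin{align}
&-2L_1-2L_2+4L_5-L_6+L_7+2L_9-4Y_2+Y_{11}+2Y_{15}-Y_{20}=0,\label{ten1}\\
&2L_1-2L_3+4L_4+2L_6-L_8+L_{10}-4Y_5+Y_{12}+2Y_{18}-Y_{22}=0,\\
&4(Y_7+Y_8-Y_3-Y_6-Y_{16}-Y_{19})+Y_{13}-Y_{21}-Y_{22}+Y_{23}=0.
\end{align}
\end{subequations}
A row that lists two modes means the one belonging to the family. There is no other identity, because the nine entries left after dropping $L_2$, $L_{10}$ or $Y_{23}$ are independent. One sees this by matching the coefficients of $(\bar e,c_l,b_l,e_\Lambda,e_l,c_x,\check b,\bar b,e)$, of $(c_l,b_l,d_l,d_n,b_x,\check c,d,\bar b,\bar c)$ and of $(b_l,c_l,b_x,c_x,d_l,d_n,\check d,\check b,c)$, respectively.

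Now U-spin alone allows at most three singlet and six triplet reduced amplitudes in each of these families. In $F_4$ and $F_5$ it allows one and two. The tables attain these numbers on the CF and SCS modes. Hence, within any one of $F_1,\dots,F_5$, they give the general first-order amplitude, and {\it Eqs.~(\ref{ten}) do not depend on the KPW theorem}.

Without that theorem there are nine symmetric amplitudes. Contracting $u$ with $t$ lets $b,c,h$ take separate values $b',c',h'$ for the $\Xz$. The ninth term is $\sigma\,(w\cdot\bM t)(u\cdot\bB v)$, which enters only $F_2$ and $F_5$.

\vskip 0.2cm
\noindent{\it 3. Analysis and Results---}
In parts (a)--(c) we assume the KPW theorem. We view spinors as vectors in $\mathbb R^4$, so that at a generic point $b,c,d,e$ are linearly independent over the reals and $h\ne0$.

\vskip 0.1cm
(a) {\it There are exactly 19 protected relations among rates alone, and all can be taken linear.}
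Eleven are the isospin equalities displayed in the tables, of a type known from Refs.~\cite{iso,WLY}. Seven are Eq.~(\ref{master}) for the seven families. The last is
\begin{align}
&\G(\Lc\to\Sigma^+\pi^0)+3\G(\Lc\to\Sigma^+\eta)+\G(\Xz\to\Xi^0\pi^0)+3\G(\Xz\to\Xi^0\eta)\nonumber\\
&\quad+\G(\Xp\to p\pi^0)+3\G(\Xp\to p\eta)\nonumber\\
&=\G(\Lc\to\Xi^0K^+)+\G(\Lc\to\Sigma^+K^0)+\G(\Xz\to\Sigma^+K^-)+\G(\Xz\to\Xi^0K^0)\nonumber\\
&\quad+\G(\Xz\to n\bar K^0)+\G(\Xp\to p\bar K^0)+\Oe .
\label{new}
\end{align}
To verify it, put $\Delta=4\,{\rm Re}[c^\dagger c_x+y^\dagger(b_l-d_l)]$. Through first order the tables give
\begin{gather*}
|L_1|^2+|L_3|^2-2|L_5|^2-2|L_6|^2=-\Delta,\\
|Y_3|^2+|Y_8|^2+|Z_3|^2+|Z_6|^2-2\big(|Y_4|^2+|Y_{16}|^2+|Y_{18}|^2+|Y_{19}|^2\big)=\Delta .
\end{gather*}

For completeness, note that a function of rates has $x_i=W_ia_i$ with real weights $W_i$. Equation~(\ref{crit}) then requires
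\begin{equation}
\sum_iW_i\,\frac{\partial\psi_i}{\partial q}\,a_i=0\quad\hbox{for every parameter }q .
\label{lin}
\end{equation}
By real independence, each of these holds identically in $b,c,d,e$. So $\sum_iW_i\G_i=0$ is itself protected, and nonlinear relations bring nothing new.

The isospin equalities let us assign one weight to each row of the tables. By subtracting the rules for $F_1$, $F_2$, $F_3$, then Eq.~(\ref{new}), and then the rules for $F_4$, $F_5$, we set the weights of $L_{12},L_{11},Y_{23},L_3,Z_1,Z_3$ to zero. Equation~(\ref{lin}) for $q=\bar e$ removes $L_2,L_7,L_9$, whose symmetric values are independent. The equations for $\bar b,\bar c,\bar d$ remove the other $\Lc$ rows, because the squares of $b-c-d$, $b$, $c$, $b-d$, $c+d$ and $2b-c+d$ are independent quadratic forms.

Next, $e_\Lambda$ removes $Y_{20},Z_4$ and $e_l$ removes $Y_{14},Y_{15}$. The equation for $e$ removes $Y_2,Y_{11}$ and makes the weights of $Y_1$ and $Y_9$ opposite. Both vanish by the $e$ component of the equation for $\check b$. The remaining rows go in the order
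\begin{gather*}
c_x:Y_8,Y_{16},Z_5;\quad \check d:Y_3,Y_{21};\quad d_l:Y_{22},Z_6;\quad d_n:Y_{18},Y_{19};\quad b_x:Y_7;\\
b_l:Z_2;\quad c_l:Y_{17};\quad \check b:Y_{12},Y_{13};\quad \check c:Y_{10};\quad c:Y_4,Y_6;\quad d:Y_5 .
\end{gather*}
At each step only the listed rows still appear in Eq.~(\ref{lin}), and their symmetric values are independent. Finally, the six $\eta'$ rows are all parallel to $h$ and contain four parameters, so they obey exactly two rules. This proves (a).

No nonzero combination of the six rules for octet mesons is DCS-free, as the weights of $L_{12},L_{11},Z_5,Z_6,Z_1,Z_3$ show in turn. The two $\eta'$ rules, however, share their only DCS entry $X_6$. Their difference is thus the only DCS-free rate relation beyond isospin. It can be written as
\begin{equation}
\frac{\B(\Xz\to\Lambda\eta')-\B(\Xz\to\Sigma^0\eta')}{\B(\Xz\to\Xi^0\eta')}
=\frac{\B(\Lc\to p\eta')}{\B(\Lc\to\Sigma^+\eta')}\,\big[1+\Oe\big].
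\label{etap}
\end{equation}
Indeed, both sides equal $\tan^2\theta_C\,[1+2\,{\rm Re}(h^\dagger h_l)/|h|^2]$ through first order. No lifetime, CKM factor, phase-space factor or absolute normalization is needed.

\vskip 0.1cm
(b) {\it With the Lee-Yang parameters included there are exactly 92 protected relations, of which 44 involve only CF and SCS modes.}
The 23 spinors contain 92 real parameters. We must find how many of their variations have the unobservable form $\delta\psi_i=i\phi_ia_i$ on the CF and SCS modes. In the $\eta'$ sector these are the variations of the four parameters along $ih$. For octet mesons we show that $\phi$ must be a combination of the six multipliers.

Table~\ref{t2} contains six isospin triangles:
\begin{gather}
Y_1+Y_3=Y_2,\qquad Y_5-Y_4=Y_6,\qquad Y_{15}+Y_{16}=Y_{14},\qquad Y_{18}+Y_{19}=Y_{17},\nonumber\\
Y_{10}-Y_9=Y_{11},\qquad Y_{13}-Y_{12}=2Y_{10}.
\label{tri}
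\end{gather}
None is degenerate, so $\phi$ is constant on each. By subtracting multipliers we set $\phi=0$ on $Y_1,Y_4,Y_{10},Y_{14},Y_{17},L_1$, and hence on all six triangles. The variations of $b,c,d,e,b_n,c_n,d_k,c_l$ then vanish, while
\[
\delta b_x=\delta d_n,\qquad \delta b_l=-\delta e_l=\delta c_x+\delta d_l,\qquad \delta\bar d=\delta\bar b-\delta\bar c .
\]
The tables now give, one after another,
\[
\delta Y_7=\delta Y_{21},\quad \delta Y_{23}=\delta Y_{22}-4\delta Y_8,\quad \delta L_5=\delta L_6,\quad
\delta L_4=\delta L_8,\quad \delta L_2=\delta L_7,\quad 2\delta L_9=\delta Y_{20}.
\]
In each equation the symmetric values of the entries are independent over the reals, so every term vanishes, and this is used in the next equation. In the end all parameter variations are zero.

There are thus $6+4=10$ unobservable directions, and they are unobservable on the DCS modes too. The map from parameters to observables has rank 82, whether we use the 126 CF and SCS observables or all 174. This gives $126-82=44$ and $174-82=92$ gradients.

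These gradients belong to actual relations. Among the ten directions, only the overall phases of the two sectors keep the amplitudes symmetric. This is because $\phi$ must then agree on parallel entries, such as $Y_1,Y_9,Y_{14}$ and $Y_4,Y_{10},Y_{17},L_5$. We can therefore choose an affine slice through $a$, complementary to the ten directions, that contains every nearby symmetric amplitude up to those two phases. Its image is an 82-dimensional surface, tangent to every first-order variation at every nearby symmetric point. The equations of this surface are the protected relations.

Since the two ranks are equal, {\it the CF and SCS observables locally determine the rates and Lee-Yang parameters of all 16 DCS modes up to $\Oe$.} Among the 44 DCS-free relations, four isospin equalities supply three each and the triangles (\ref{tri}) supply two each. The other 20 go beyond isospin.

\vskip 0.1cm
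(c) {\it Closed forms.}
We give seven of these 20 relations here and three in part (d). The spinors $-X_1$, $-X_2$, $X_3$, $X_4$ and $-X_5/3$ coincide in the symmetric limit, and $2(X_1-X_2)=-X_5-X_4-2X_3$. Expanding $\n$ about the common value gives two companions of Eq.~(\ref{etap}):
\begin{equation}
2\,(\n_{p\eta'}-\n_{\Sigma^+\eta'})_{\Lc}=(3\n_{\Lambda\eta'}-\n_{\Sigma^0\eta'}-2\n_{\Xi^0\eta'})_{\Xz}+\Oe .
\label{etan}
\end{equation}

The next four use the geometry behind the classical isospin constraints on polarized cross sections \cite{DMM}, applied to triangles that fail to close. Any three spinors obey $\sum_i\lambda_i\psi_i=0$ with $\lambda_1=\det(\psi_2,\psi_3)$ and cyclically. The moduli are observable:
\[
D_1\equiv|\lambda_1|^2=\tfrac12|\psi_2|^2|\psi_3|^2(1-\n_2\cdot\n_3),\quad\hbox{and cyclically.}
\]
Take the triples $(L_1,L_3,-2L_5)$ and $(Y_3,Y_8,2Y_4)$, marking the second by a prime. Their symmetric values are $(y-c,-y-c,2c)$ and $(-y,y-2c,2c)$, and their sums are $2c_x$ and $-2c_x$. Write $2c_x=\mu y+\nu c$ with complex $\mu,\nu$, and $\lambda_i\propto1+\xi_i$. To first order,
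\[
\xi_1-\xi_2=\xi_1'-\xi_2'=-\mu,\qquad \xi_1+\xi_2-2\xi_3=2\xi_3'-2\xi_2'=\nu .
\]
Hence $D_1/D_2=D_1'/D_2'$ and $D_1D_2/D_3^2=(D_3'/D_2')^2$ up to $\Oe$. The first of these reads
\begin{equation}
\frac{\B(\Lc\to\Sigma^+\eta)}{\B(\Lc\to\Sigma^+\pi^0)}\,
\frac{1-\n_{\Sigma^+\eta}\cdot\n_{\Xi^0K^+}}{1-\n_{\Sigma^+\pi^0}\cdot\n_{\Xi^0K^+}}
=\frac{\B(\Xz\to\Xi^0\eta)}{\B(\Xz\to\Xi^0\pi^0)}\,
\frac{1-\n_{\Xi^0\eta}\cdot\n_{\Sigma^+K^-}}{1-\n_{\Xi^0\pi^0}\cdot\n_{\Sigma^+K^-}}+\Oe .
\label{cf}
\end{equation}
All six modes are CF and have been observed.

Similarly, $(L_1,-L_5,L_6)$ and $(Y_{16},-Y_{10},Y_3)$ have equal symmetric values and the opposite sums $\pm(c_x+d_l-b_l)$. For this pair, which contains no $\eta$, we may take $\xi_i'=-\xi_i$, so that
\begin{equation}
D_1D_1'=D_2D_2'=D_3D_3'\quad\hbox{up to }\Oe .
\label{prod}
\end{equation}

These seven relations also tolerate a KPW violation of order $\epsilon$, provided $L_6$ is measured in $\Sigma^+K^0$. Shifting $b',c',h'$ away from $b,c,h$ leaves the amplitude identities intact. The $\sigma$ term adds $\mp2\sigma$ to the sums of the first pair of triples and $\mp\sigma$ to those of the second, so the sums stay opposite.

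\vskip 0.1cm
(d) {\it Without the KPW theorem, exactly three DCS-free protected relations exist beyond isospin.}
In each of $F_1,F_2,F_3$ the symmetric amplitudes are real combinations of three spinors. They span a hyperplane of $\mathbb R^4$, so there is a unit spinor $\chi$, unique up to sign, for which every $\chi^\dagger a_i$ in the family is real. Let ${\bm m}=\chi^\dagger{\bm\sigma}\chi$ and $s_i={\rm sgn}(\chi^\dagger a_i)$. For a table entry $Q$, whose modulus is $\G^{1/2}$ times the listed prefactor, define
\begin{equation}
r(Q)=s_Q\,|Q|\sqrt{1+{\bm m}\cdot\n_Q}=\sqrt2\,s_Q\,|\chi^\dagger Q| .
\end{equation}
Since ${\rm Im}(\chi^\dagger Q)=O(\epsilon)$, we have $r(Q)=\sqrt2\,{\rm Re}(\chi^\dagger Q)+\Oe$. Each of Eqs.~(\ref{ten}) therefore becomes a protected relation when every $Q$ is replaced by $r(Q)$. For $F_1$,
\begin{equation}
4r(L_5)+r(L_7)+2r(L_9)+r(Y_{11})+2r(Y_{15})
=2r(L_1)+2r(L_2)+r(L_6)+4r(Y_2)+r(Y_{20})+\Oe .
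\label{obs}
\end{equation}
It connects $\Lc\to\Sigma^0\pi^+,\Lambda\pi^+,\Xi^0K^+,\Sigma^0K^+,\Lambda K^+,n\pi^+$ with $\Xp\to\Xi^0\pi^+,\Sigma^0\pi^+,\Xi^0K^+,\Lambda\pi^+$. All ten have been observed \cite{ZXC,B2plus}.

The same argument allows an $O(\epsilon)$ error in $\chi$, so ${\bm m}$ can be taken from data. A real plane of spinors maps to a circle on the sphere of $\n$. If the plane lies in our hyperplane, it contains a spinor with $\chi^\dagger a=0$, and the circle passes through $-{\bm m}$. For $F_1$, therefore, $-{\bm m}$ is the second intersection of the circles through the vectors $\n$ of $(L_5,L_1,L_6)$ and of $(L_5,L_9,Y_2)$.

To prove that nothing else survives, we first count the independent flavor structures on the CF and SCS modes. With $b,c,\check b,\bar b$ held fixed, the 15 entries
\[
L_1,L_3,L_5,Y_5,Y_{12},Y_{11},Y_2,Y_{22},L_6,Y_{15},L_4,Y_{18},L_8,L_9,L_2
\]
of $\Lc$ and $\Xp$ determine the other 15 octet-meson parameters. The terms $\sigma$ and $\sigma\delta_{j3}$ add two structures, since they violate independently the equality in row $L_6$ and the first equality in row $Z_3$. (A DCS amplitude is fixed by the CF and SCS amplitudes of its family.)

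Contracting $u$ with $t$ gives ten more structures that affect only the $\Xz$. Eight are the $\Xz$ parts of $b,b_n,b_l,c,c_n,c_l,b_x,c_x$, and the other two are $\bB_{33}\,w\cdot\bM v$ and $\bM_{33}\,w\cdot\bB v$. They are detected in turn by $Y_1,Y_9,Y_{14},Y_4,Y_{10},Y_{17},Y_{19},Y_{16},Y_7,Y_8$. In the same way the six $\eta'$ amplitudes become independent. The 36 octet-meson amplitudes thus obey at most $36-27=9$ identities.

Three of these are Eqs.~(\ref{ten}). Four follow from isospin: the equality in row $L_1$, the first two of Eqs.~(\ref{tri}), and $Y_9+Y_{10}+Y_{11}+Y_{12}=Y_{13}$. The last two are the isospin identities for DCS decays of $\Xi_c$,
\begin{align}
I_N:&\quad \psi(n\pi^+)-\sqrt2\,\psi(p\pi^0)-\psi(p\pi^-)-\sqrt2\,\psi(n\pi^0)=0,\nonumber\\
I_K:&\quad \sqrt2\,\psi(\Sigma^0K^+)-\psi(\Sigma^+K^0)+\psi(\Sigma^-K^+)+\sqrt2\,\psi(\Sigma^0K^0)=0,
\end{align}
with each term rewritten through the CF and SCS amplitudes of its family. In $F_1$,
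\[
Z_3=\tfrac12(L_1+L_2+Y_{20}-Y_{11})-L_9+Y_2,\qquad Z_1=Y_{11}+Y_{15}-Y_2-L_1+L_5-L_6 .
\]
The nine are independent. Only $I_N$ contains $Y_{17}$, only $I_K$ contains $Y_{14}$, and among the other seven each has a mode of its own.

A protected gradient is a combination of the nine identities with spinor coefficients $\chi_r$. Put $\omega_r(a)={\rm Im}(\chi_r^\dagger a)$. Multiply the first condition in Eq.~(\ref{crit}) by the nucleon multiplier and sum over one family. The ten-term identity drops out because the multiplied amplitudes satisfy it. The other identities except $I_N$ drop out because the multiplier vanishes on their modes. Doing this for each family, and likewise with the kaon multiplier, we find
\[
\omega_N(c)=\omega_N(c')=\omega_N(\sigma)=0,\qquad \omega_K(b)=\omega_K(b')=\omega_K(e)=0 .
\]
So $\omega_N\propto\det_4(c,c',\sigma,\cdot)$ and $\omega_K\propto\det_4(b,b',e,\cdot)$, with determinants taken in $\mathbb R^4$.

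Let $\omega_1$ belong to Eq.~(\ref{ten1}). The conditions for the modes $L_7,L_6,L_5,L_9,Y_{20}$ are
\begin{gather*}
\omega_1(y-2c+2z)=(\omega_K+\omega_1)(y)=(\omega_K+4\omega_1)(c)=0,\\
(\omega_N-2\omega_1)(c+z)=(\omega_N-2\omega_1)(y+c-z)=0 .
\end{gather*}
Eliminating $\omega_1$ gives $\omega_N(z)=\omega_K(y-c)$ and $\omega_N(y)=-\omega_K(2y+c)$. These are two homogeneous equations for the two proportionality constants. Their determinant is a polynomial that equals $\pm\det_4(c,c',\sigma,e-b)\det_4(b,b',e,c)$ at $d=0$, so it is generically nonzero. Hence $\chi_N=\chi_K=0$.

Each of Eqs.~(\ref{ten}) now has seven modes to itself, and these span the hyperplane of its family. Its coefficient must therefore be a real multiple of the spinor $\chi$ used above. What remains is a combination of the four isospin identities, which proves (d).

\vskip 0.1cm
(e) {\it Without the KPW theorem, the only protected linear rate relations are the seven rules (\ref{master}) and $\Gamma(\Lc\to\Sigma^0\pi^+)=\Gamma(\Lc\to\Sigma^+\pi^0)$.}
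By (a), any further relation would combine Eq.~(\ref{new}) with the other ten equalities. Because of the $\Lc$ multiplier, its $\Lc$ part must vanish separately in the symmetric limit. Equation~(\ref{new}) contributes $2\,{\rm Re}(\sigma^\dagger c)+|\sigma|^2$ to this part and row $L_6$ contributes $2\,{\rm Re}(\sigma^\dagger y)+|\sigma|^2$, so both are absent.

At $\sigma=0$, the terms in $b^\dagger e$, $b^\dagger d$, $c^\dagger d$ and $|b|^2$ exclude rows $Z_1,Y_{22},Z_6,Z_2$. The four rates of row $Z_3$ are proportional to the independent functions $|c|^2$, $|c+\sigma|^2$, $|c'+\sigma|^2$ and $|c'|^2$. Rows $X_4$ and $X_6$ both give $|h|^2-|h'|^2$, and the nucleon multiplier spoils their difference. Full SU(3) thus adds no linear rule to those of Ref.~\cite{GGPS} and isospin.

\vskip 0.1cm
(f) {\it No protected relation fixes $\B(\Xz\to\Xi^-\pi^+)$ from $\Lc$ data.}
Rescaling all $\Xi_c$ amplitudes by a common factor is a combination of the first two multipliers. Every protected relation, with or without the KPW theorem, is therefore stationary in the overall $\Xi_c$ normalization at the symmetric point. In particular, the sum rule of Refs.~\cite{ZXC,Geng} acquires the first-order correction
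\begin{align}
&\G(\Lc\to\Sigma^0\pi^+)+3\G(\Lc\to\Lambda\pi^+)-\G(\Lc\to n\pi^+)-\G(\Xz\to\Xi^-\pi^+)\nonumber\\
&\qquad=2\,{\rm Re}\big[(b+e)^\dagger(b_j+e_j+e_\Lambda)-(c+d+e)^\dagger(c_l+d_n-e_\Lambda)\big]+\Oe ,
\end{align}
and no $\Lc$ observable, $\Xi_c$ rate ratio or Lee-Yang parameter can eliminate it. A common factor $0.71$ in the $\Xi_c$ amplitudes turns $2.83\%$ into the world average of $(1.43\pm0.27)\%$ quoted in Ref.~\cite{WLY}, while leaving all those observables unchanged.

\vskip 0.1cm
Two of the new relations already give numbers. We take $\B(\Lc\to p\eta')=(0.049\pm0.009)\%$ and $\B(\Lc\to\Sigma^+\eta')=(0.44\pm0.15)\%$ from the data compiled in Ref.~\cite{ZXC}. With ${\cal R}_X=\B(\Xz\to X)/\B(\Xz\to\Xi^-\pi^+)$, Belle and Belle~II find ${\cal R}_{\Xi^0\eta'}=(8.0\pm2.2)\%$ and ${\cal R}_{\Lambda\eta'}=(2.48\pm0.83)\%$ \cite{B2zero}. Equation~(\ref{etap}) then gives
\begin{equation}
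{\cal R}_{\Lambda\eta'}-{\cal R}_{\Sigma^0\eta'}=(0.9\pm0.4)\%,\qquad {\cal R}_{\Sigma^0\eta'}=(1.6\pm0.9)\% .
\end{equation}
The symmetric fit of Ref.~\cite{ZXC} has ${\cal R}_{\Sigma^0\eta'}\approx0.7\%$.

From the same sources, the ratios of branching fractions in Eq.~(\ref{cf}) are $0.26\pm0.04$ and $0.23\pm0.03$. The angular factor of the $\Xz$ should therefore be $1.1\pm0.2$ times that of the $\Lc$. These errors are experimental and are treated as uncorrelated. They omit the $\Oe$ terms, which may be sizable for the $\eta'$ modes because these lie near threshold.

\vskip 0.2cm
\noindent{\it 4. Conclusion---}
We have extended the five-amplitude TDA to complete first order in SU(3) breaking, where it has 23 amplitudes and 92 protected relations. Twenty of the relations beyond isospin need no DCS mode, among them Eqs.~(\ref{etap}), (\ref{etan}), (\ref{cf}) and (\ref{prod}). The prediction for $\B(\Xz\to\Xi^-\pi^+)$ cannot be protected, so it must be settled by measurement or by dynamics.

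Our counts hold at generic amplitudes, and we have not bounded the second-order terms. Nor do we explain the tension of Ref.~\cite{WLY}, which concerns the unprotected equality $L_5=-Y_{17}$. If that tension signals a large violation of the KPW theorem, Eq.~(\ref{obs}) and its two partners are the only DCS-free tests beyond isospin that remain. The modes in Eq.~(\ref{obs}) have all been seen, and the test now awaits complete measurements of their Lee-Yang parameters.

\begin{thebibliography}{99}
\bibitem{BES} BESIII Collaboration, Phys. Rev. Lett. {\bf 132}, 031801 (2024).
\bibitem{LHCb} LHCb Collaboration, Phys. Rev. Lett. {\bf 133}, 261804 (2024).
\bibitem{TDA} Y. Kohara, Phys. Rev. D {\bf 44}, 2799 (1991); L.-L. Chau, H.-Y. Cheng and B. Tseng, Phys. Rev. D {\bf 54}, 2132 (1996).
\bibitem{ZXC} H. Zhong, F. Xu and H.-Y. Cheng, arXiv:2401.15926.
\bibitem{KPW} J. G. K\"orner, Nucl. Phys. B {\bf 25}, 282 (1971); J. C. Pati and C. H. Woo, Phys. Rev. D {\bf 3}, 2920 (1971).
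\bibitem{Geng} C.-Q. Geng, X.-G. He, X.-N. Jin, C.-W. Liu and C. Yang, arXiv:2310.05491.
\bibitem{CXZ} H.-Y. Cheng, F. Xu and H. Zhong, arXiv:2410.04675.
\bibitem{YHL} C. Yang, X.-G. He and C.-W. Liu, arXiv:2506.19005.
\bibitem{Savage} M. J. Savage, Phys. Lett. B {\bf 257}, 414 (1991); H. Zhong, F. Xu, Q. Wen and Y. Gu, arXiv:2210.12728.
\bibitem{lines} For mass insertions in topological diagrams, see S. M\"uller, U. Nierste and S. Schacht, Phys. Rev. D {\bf 92}, 014004 (2015) ($D$ mesons); D. Wang, arXiv:2408.02015 (decuplet final states); and Ref.~\cite{YHL}.
\bibitem{WLY} D. Wang, Y.-X. Lai and F.-S. Yu, arXiv:2611.27716.
\bibitem{GR} Y. Grossman and D. J. Robinson, JHEP {\bf 04} (2013) 067.
\bibitem{GGPS} M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, arXiv:2602.22320.
\bibitem{WW} S.-J. Wen and D. Wang, arXiv:2610.24975.
\bibitem{iso} C.-Q. Geng, C.-W. Liu and T.-H. Tsai, Phys. Lett. B {\bf 794}, 19 (2019).
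\bibitem{DMM} M. G. Doncel, L. Michel and P. Minnaert, Phys. Lett. B {\bf 38}, 42 (1972).
\bibitem{B2plus} Belle and Belle II Collaborations, arXiv:2412.10677; arXiv:2503.17643.
\bibitem{B2zero} Belle and Belle II Collaborations, arXiv:2406.04642; arXiv:2510.20882.
\end{thebibliography}

\end{document}
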